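# A short proof of pointwise gradient regularity for degenerate free transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Jesus's pointwise $C^{1,\alpha}$ theorem for $|Du|^{\beta(x,u,Du)}F(D^2u)=f$. The key observation is that a sup-convolution restricted to a ball removes the degeneracy. The comparison principle then bounds the distance from $u$ to its $F$-harmonic replacement. No preliminary Hölder estimate, cutting lemma or compactness argument is needed. The same proof gives the local theorem and weakens the continuity assumption on the exponents.

## 1. The result

### 1.1 Statement

Let $F$ be a function on the symmetric $d\times d$ matrices with
$$
F(0)=0,\qquad \lambda\|Y\|\le F(X+Y)-F(X)\le\Lambda\|Y\|\quad\text{for }Y\ge0,
$$
where $0<\lambda\le\Lambda$ and $\|\cdot\|$ is the operator norm. The sign convention of [J] is recovered by replacing $(F,f)$ with $(-F,-f)$. Let $\alpha_0$ be the exponent in the interior $C^{1,\alpha_0}$ estimate for $F(D^2h)=0$, recalled in Section 2.

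We study bounded continuous viscosity solutions of
$$
|Du|^{\beta(x,u,Du)}F(D^2u)=f\quad\text{in }B_1. \tag{1}
$$
Here $f$ is bounded and
$$
0\le\beta_m\le\beta(x,\cdot,\cdot)\le b(x)\le\beta_M<\infty
$$
for some function $b$, which need not be continuous. We use only the following consequence of (1).

> **(V)** If $\varphi\in C^2$ touches $u$ from above at $x$ and $D\varphi(x)\ne0$, then $|D\varphi(x)|^{\beta}F(D^2\varphi(x))\ge-\|f\|_\infty$ for some $\beta\in[\beta_m,b(x)]$. If $\varphi$ touches from below, the same holds with "$\le\|f\|_\infty$".

Put
$$
S=\|u\|_\infty+\max\Big\{\|f\|_\infty^{1/(1+\beta_m)},\ \|f\|_\infty^{1/(1+\beta_M)}\Big\}.
$$

**Theorem.** *Let $u\in C(B_1)$ be bounded and satisfy (V). Then $u\in C^1(B_1)$. Moreover, let $0<\gamma<\alpha_0$, $0<\tau<1$ and $x_0\in B_\tau$. Suppose that $b_0,A\ge0$ satisfy*
$$
b\le b_0+\frac{A}{\log(1/r)}\quad\text{in }B_r(x_0)\cap B_1,\quad\text{for all }0<r\le\tfrac12. \tag{2}
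$$
*Then, with $\alpha=\min\{\gamma,\frac1{1+b_0}\}$,*
$$
|Du(y)-Du(x_0)|\le Ce^{A}S\,|y-x_0|^{\alpha}\qquad\text{for all }y\in B_\tau, \tag{3}
$$
*where $C=C(d,\lambda,\Lambda,\gamma,\beta_M,\tau)$.*

### 1.2 The theorems of Jesus

Both theorems of [J] are special cases. The exponent written $\alpha_0^-$ there is our arbitrary $\gamma<\alpha_0$.

**The pointwise theorem** [J, Theorem 2]. Here $\beta=\sum_{i=0}^N\beta_i(x)\chi_{G_i(u,Du)}$, where the sets $G_i$ partition $B_1$. The $\beta_i$ have a modulus of continuity $\omega$ with $\omega(r)\log(1/r)\to0$ as $r\to0$. Take
$$
b=\max_i\beta_i,\qquad b_0=b(x_0),\qquad A=\sup_{0<r\le1/2}\omega(r)\log(1/r)<\infty .
$$
Then (3) is the interior $C^{1,\alpha}(x_0)$ estimate with $\alpha=\min_i\{\gamma,\frac1{1+\beta_i(x_0)}\}$.

**The local theorem** [J, Theorem 1]. Take $b\equiv b_0=\beta_M$ and $A=0$. Then (3) holds for all $x_0,y\in B_\tau$, with $\alpha=\min\{\gamma,\frac1{1+\beta_M}\}$.

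**A necessary correction for small data.** The estimates in [J] are printed with $\|u\|_\infty+\|f\|_\infty$ in place of $S$. In that form they fail for small data. Indeed, take $\beta\equiv\frac12$, $F=\operatorname{tr}$, $u=j^{-5}\cos(jx_1)$ with $j$ large, and $f=|Du|^{1/2}\Delta u$. Then
$$
\|u\|_\infty+\|f\|_\infty\le2j^{-5},\qquad\text{but}\qquad \big|Du(\tfrac{\pi}{2j}e_1)-Du(0)\big|=j^{-4}.
$$
The normalization in [J] actually yields the bound $C(1+\|u\|_\infty+\|f\|_\infty)$. This follows from (3), because $S\le1+\|u\|_\infty+\|f\|_\infty$. In particular, (3) gives the printed estimate whenever $\|u\|_\infty+\|f\|_\infty$ exceeds a fixed positive constant.

### 1.3 Earlier proofs

For constant $\beta$, Imbert and Silvestre [IS1] proved $C^{1,\alpha}$ regularity, and Araújo, Ricarte and Teixeira [ART] found the sharp exponent. Bronzi, Pimentel, Rampasso and Teixeira [BPRT] treated variable exponents. Huaroto, Pimentel, Rampasso and Święch [HPRS] proved the local estimate for free transmission problems, with a nonlinear dependence on $f$ like that in $S$. Jesus [J] deduced his local theorem from [HPRS] and proved the pointwise theorem.

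Recently Huo [H] extended both theorems to equations with Hamiltonian terms, still assuming $\omega(r)\log(1/r)\to0$. That paper uses a different pointwise argument, which builds on a local estimate proved by compactness.

The simplest proofs I know follow the scheme of [IS1]. Before iterating, they establish three things.

1. A Hölder estimate for $u-p\cdot x$ that is uniform in the slope $p$. In [IS1, HPRS, J], large slopes are handled by the Ishii–Lions method. Small slopes are handled by a Krylov–Safonov theory for equations that hold only where the gradient is large (see [IS2]).
2. A cutting lemma, stating that $|Du|^\beta F(D^2u)=0$ implies $F(D^2u)=0$.
3. An approximation lemma, proved by compactness, with separate cases for bounded and unbounded slopes.

### 1.4 What is new

Lemmas 1 and 2 below replace all three steps. They use only textbook facts about the nondegenerate operator $F$. The one input absent from the earlier scheme is the solvability of the Dirichlet problem for $F(D^2h)=0$ in a ball. The iteration uses a fixed exponent instead of the sequence of exponents in [J], and it does not assume the local theorem.

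The proof also gives slightly more. Condition (2) is one-sided, is imposed at a single point, and allows $\omega(r)\log(1/r)$ to be merely bounded. All constants are explicit in terms of those for the homogeneous equation.

Several ingredients are classical. Sup-convolutions are standard in viscosity theory, going back to Lasry–Lions and Jensen (see [CIL]). Maximizing over small balls is familiar from the work of Armstrong and Smart [AS] on the infinity Laplacian. Viewing (1) as an equation that holds only for large gradients follows [IS2]. The final iteration is that of Campanato and Caffarelli (see [CC, Chapter 8]). To my knowledge, Lemmas 1 and 2 are new.

## 2. Three standard facts

All differential inequalities are meant in the viscosity sense. Let $B$ be a ball.

**(F1) Comparison** [CC, Theorem 5.3 and Corollary 3.7]. Let $v,w\in C(\overline B)$ satisfy $F(D^2v)\ge c\ge F(D^2w)$ in $B$ for a constant $c$. Then $v-w\le\max_{\partial B}(v-w)$ in $B$.

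**(F2) Existence** (Perron's method; see [CIL, Section 4] and [CKLS]). Every continuous function on $\partial B$ extends to some $h\in C(\overline B)$ with $F(D^2h)=0$ in $B$.

**(F3) Interior estimate** [CC, Corollary 5.7]. There are $\alpha_0\in(0,1]$ and $C_0$, depending only on $d,\lambda,\Lambda$, such that every bounded solution of $F(D^2h)=0$ in $B_1$ satisfies
$$
\|Dh\|_{L^\infty(B_{1/2})}+[Dh]_{C^{\alpha_0}(B_{1/2})}\le C_0\|h\|_{L^\infty(B_1)} .
$$
By scaling, $|Dh(x)|\le C_0\|h\|_{L^\infty(B_1)}/(1-|x|)$ in $B_1$.

We apply these facts only to the operators $X\mapsto F(cX)/c$ with $c\ne0$. These have the same constants $\lambda,\Lambda,\alpha_0,C_0$ as $F$. So any pair $(\alpha_0,C_0)$ valid for the given $F$ may be used, with $C$ in (3) depending on that pair. For convex or concave $F$, the Evans–Krylov theorem allows $\alpha_0=1$.

We say that an inequality holds **where $|Du|\ge t$** if it is required only for test functions with $|D\varphi|\ge t$ at the contact point. The notation $|F(D^2u)|\le M$ stands for the two inequalities $F(D^2u)\ge-M$ and $F(D^2u)\le M$.

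## 3. Removing the degeneracy

**Lemma 1.** *Let $t,M>0$ and $0<a<1$. Suppose $u\in C(B_1)$ satisfies $F(D^2u)\ge-M$ where $|Du|\ge t$. Then the continuous function*
$$
U(y)=\max_{|x-y|\le a}\Big\{u(x)-\frac{t}{2a}|x-y|^2\Big\}
$$
*satisfies $F(D^2U)\ge-\max\{M,\Lambda t/a\}$ in $B_{1-a}$, with no restriction on the gradient.*

*Proof.* Let $\varphi$ touch $U$ from above at $y_0$, and let $x_0$ attain the maximum defining $U(y_0)$. Then
$$
\psi(y)=\varphi(y)+\frac t{2a}|y-x_0|^2
$$
is at least $u(x_0)$ for $y\in\overline{B_a(x_0)}$ near $y_0$, with equality at $y_0$.

If $|y_0-x_0|<a$, then $D^2\psi(y_0)\ge0$. So $D^2\varphi(y_0)\ge-\frac taI$, and $F(D^2\varphi(y_0))\ge-\Lambda t/a$.

If $|y_0-x_0|=a$, the derivative of $\psi$ at $y_0$ in the inward direction $\nu=(x_0-y_0)/a$ is nonnegative. This says $D\varphi(y_0)\cdot\nu\ge t$, so $|D\varphi(y_0)|\ge t$. By the definition of $U$, the function $x\mapsto\varphi(x-x_0+y_0)+ta/2$ touches $u$ from above at $x_0$. The hypothesis therefore gives $F(D^2\varphi(y_0))\ge-M$. ∎

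## 4. Distance to the $F$-harmonic replacement

Set
$$
K=14^{3/2}\,\lambda^{-1}\big(1+\Lambda+8\Lambda(C_0+1)\big)\ge1 .
$$

**Lemma 2.** *Let $0<\varepsilon\le1/K$. Suppose $u\in C(\overline{B_1})$ satisfies*
$$
|F(D^2u)|\le\varepsilon^2\quad\text{where }|Du|\ge\varepsilon^2,
$$
*and $|u-\ell|\le1$ for an affine function $\ell$ of arbitrary slope. Let $h$ solve $F(D^2h)=0$ in $B_1$ with $h=u$ on $\partial B_1$. Then $|h-\ell|\le1$ and $|u-h|\le K\varepsilon$ in $B_1$.*

*Proof.* Comparison with $\ell\pm1$ gives $|h-\ell|\le1$. Write $p=D\ell$. The function $g(x)=\sqrt{1-|x|^2}$ satisfies
$$
|Dg|\le g^{-1},\qquad D^2g=-g^{-1}I-g^{-3}\,x\otimes x\le0,\qquad\|D^2g\|=g^{-3}.
$$
We show that $u-h\le K\varepsilon g$. The lower bound follows by applying this to $-u$ and the operator $-F(-X)$.

Suppose instead that $u-h-K\varepsilon g$ has a positive maximum $m$. It is attained at an interior point $x_0$. Thus
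$$
w=h+K\varepsilon g+m\quad\text{satisfies}\quad u\le w,\quad u(x_0)=w(x_0).
$$
Put
$$
s=\frac{1-|x_0|}4,\qquad a=\varepsilon s^{3/2},\qquad \mu=\varepsilon s^{-3/2},\qquad L=\frac{C_0+1}s .
$$
Note that $a\le s$, that $\varepsilon^2/a=\mu$, and that $\varepsilon^2\le\min\{\mu,L\}$.

On the ball $Q=\overline{B_{3s}(x_0)}$ we have $s\le1-|x|\le7s$, so $s\le g^2\le14s$. Applying (F3) to $h-\ell$, and using $K\varepsilon\le1$, we get
$$
|Dw-p|\le C_0/s+s^{-1/2}\le L\quad\text{on }Q. \tag{4}
$$
Let $U$ be the function of Lemma 1 with $t=M=\varepsilon^2$. Then
$$
F(D^2U)\ge-(1+\Lambda)\mu\quad\text{in }B_{1-a}. \tag{5}
$$

Choose a unit vector $\nu$ with $p=|p|\nu$, and set $y_0=x_0-a\nu$ and $B=B_s(y_0)$. Every point within distance $a$ of $\overline B$ lies in $Q$. So (4) gives, for $y\in\overline B$,
$$
U(y)\le\max_{|x-y|\le a}w(x)\le w(y)+(|p|+L)a .
$$
At the centre of $B$, taking $x=x_0$ in the definition of $U$ and using (4) again gives
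$$
U(y_0)\ge w(x_0)-\tfrac12\varepsilon^2a\ge w(y_0)+(|p|-2L)a .
$$
The slope $p$ cancels when we subtract:
$$
U-w\le(U-w)(y_0)+3La\quad\text{on }\overline B .
$$
Hence the function $W(y)=w(y)+4La\,|y-y_0|^2/s^2$ satisfies
$$
\max_{\partial B}(U-W)<(U-W)(y_0). \tag{6}
$$

On the other hand, $W$ is $h$ plus a smooth function in $B$, and $La/s^2=(C_0+1)\mu$. Ellipticity and the choice of $K$ give, in $B$,
$$
\begin{aligned}
F(D^2W)&\le-\lambda K\varepsilon g^{-3}+8\Lambda(C_0+1)\mu\\
&\le\big(-14^{-3/2}\lambda K+8\Lambda(C_0+1)\big)\mu=-(1+\Lambda)\mu .
\end{aligned}
$$
Together with (5) and (6), this contradicts (F1). ∎

## 5. Proof of the theorem

Measure the distance from $u$ to affine functions by
$$
E(x,r)=\frac1r\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(B_r(x))}.
$$
Given $\gamma\in(0,\alpha_0)$, fix $\rho\in(0,\frac12]$ with $C_0\rho^{\alpha_0}\le\frac12\rho^\gamma$. Set $\varepsilon=\rho^{1+\gamma}/(2K)$ and $C_1=\varepsilon^{-2}$.

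**Lemma 3.** *Let $t>0$. If $u\in C(\overline{B_r(x)})$ satisfies $|F(D^2u)|\le t/r$ where $|Du|\ge t$, then*
$$
E(x,\rho r)\le\rho^\gamma\max\{E(x,r),\,C_1t\}.
$$

*Proof.* Let $H=\max\{E(x,r),C_1t\}$, and put
$$
v(y)=\frac{u(x+ry)}{rH},\qquad G(X)=\frac rH\,F\Big(\frac HrX\Big).
$$
Since $t/H\le\varepsilon^2$, we have $|G(D^2v)|\le\varepsilon^2$ where $|Dv|\ge\varepsilon^2$. Also $|v-\ell|\le1$ in $B_1$ for some affine $\ell$.

By (F2) and Lemma 2, there is a solution of $G(D^2h)=0$ with $|h-\ell|\le1$ and $|v-h|\le K\varepsilon$. By (F3) applied to $h-\ell$, for $y\in B_\rho$,
$$
|v(y)-h(0)-Dh(0)\cdot y|\le K\varepsilon+C_0\rho^{1+\alpha_0}\le\rho^{1+\gamma}.
$$
Scaling back gives $E(x,\rho r)\le\rho^\gamma H$. ∎

*Proof of the Theorem.* If $S=0$, there is nothing to prove. Otherwise replace $u$ by $u/S$ and $F$ by $F(S\,\cdot)/S$. Since $S^{1+\beta}\ge\|f\|_\infty$ for every $\beta\in[\beta_m,\beta_M]$, we may assume that $|u|\le1$ and that (V) holds with $1$ in place of $\|f\|_\infty$. We must prove (3) without the factor $S$.

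**Step 1: decay.** For $B_r(x)\Subset B_1$, define
$$
T(x,r)=\sup_{z\in B_r(x)}r^{1/(1+b(z))}\in(0,1].
$$
Write $T=T(x,r)$. If $z\in B_r(x)$, $0\le\beta\le b(z)$ and $|q|\ge T$, then
$$
|q|^\beta\ge T^{\beta}\ge T^{b(z)}\ge r/T .
$$
So (V) gives $|F(D^2u)|\le T/r$ where $|Du|\ge T$ in $B_r(x)$. By Lemma 3,
$$
E(x,\rho r)\le\rho^\gamma\max\{E(x,r),\,C_1T(x,r)\}.
$$
Induction now gives the following statement, for any $0<\sigma\le\gamma$ and $H>0$.

> **(D)** If $E(x,r)\le H$ and $C_1T(x,\rho^kr)\le H\rho^{k\sigma}$ for all $k\ge0$, then $E(x,\rho^kr)\le H\rho^{k\sigma}$ for all $k\ge0$.

**Step 2: the gradient.** Let $B_r(x)\Subset B_1$ and let $\ell_0$ be any affine function. We claim that $u$ is differentiable at $x$ and
$$
|Du(x)-D\ell_0|\le CH,\qquad\text{where }H=\frac1r\|u-\ell_0\|_{L^\infty(B_r(x))}+C_1T(x,r). \tag{7}
$$

Take $\sigma=\min\{\gamma,\frac1{1+\beta_M}\}$. Then $T(x,\rho^kr)\le\rho^{k\sigma}T(x,r)$. So (D) provides affine functions $\ell_1,\ell_2,\dots$ such that
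$$
|u-\ell_k|\le Hr\rho^{k(1+\sigma)}\quad\text{in }B_{\rho^kr}(x),\qquad k\ge0 .
$$
Comparing $\ell_k$ and $\ell_{k+1}$ on $B_{\rho^{k+1}r}(x)$ gives $|D\ell_{k+1}-D\ell_k|\le2H\rho^{k\sigma-1}$. Hence $D\ell_k$ converges to some $q$, with $|q-D\ell_k|\le CH\rho^{k\sigma}$. It follows that
$$
|u(y)-u(x)-q\cdot(y-x)|\le CHr\rho^{k(1+\sigma)}\quad\text{for }y\in B_{\rho^kr}(x),\quad k\ge0 .
$$
Thus $u$ is differentiable at $x$ with $Du(x)=q$. The bound on $|q-D\ell_0|$ is (7).

Now let $B_r(x_0)\Subset B_1$ and $|y-x_0|\le r/2$. Apply (7) on $B_{r/2}(y)$ and on $B_{r/2}(x_0)$, both times with the affine function attaining $E(x_0,r)$. Both balls lie in $B_r(x_0)$, so
$$
|Du(y)-Du(x_0)|\le C\big(E(x_0,r)+T(x_0,r)\big). \tag{8}
$$

**Step 3: the pointwise exponent.** Let $R=(1-\tau)/2$. By (2), for $0<r\le R$ and $z\in B_r(x_0)$,
$$
\frac1{1+b(z)}\ge\frac1{1+b_0}-\big(b(z)-b_0\big)_+\ge\alpha-\frac A{\log(1/r)} .
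$$
Therefore $T(x_0,r)\le e^Ar^\alpha$. Also $E(x_0,R)\le1/R$. Applying (D) with $\sigma=\alpha$ and $H=1/R+C_1e^A$ gives $E(x_0,\rho^kR)\le Ce^A\rho^{k\alpha}$. By (8),
$$
|Du(y)-Du(x_0)|\le Ce^A\rho^{k\alpha}\qquad\text{whenever }|y-x_0|\le\tfrac12\rho^kR,\quad k\ge0 .
$$
If $0<|y-x_0|\le R/2$, taking the largest such $k$ proves (3). For the remaining $y\in B_\tau$, (3) follows from the bound $|Du|\le C$ in $B_\tau$, which is (7) with $\ell_0=0$ and $r=R$.

Finally, (2) always holds with $b_0=\beta_M$ and $A=0$. So (3) shows that $Du$ is continuous in every $B_\tau$, and $u\in C^1(B_1)$. ∎
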